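\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Loff}{L^{\mathrm{off}}}
\newcommand{\Ron}{R^{\mathrm{on}}}
\newcommand{\tL}{\mathtt{L}}
\newcommand{\tR}{\mathtt{R}}
\newcommand{\lpad}{{\triangleleft}}
\newcommand{\rpad}{{\triangleright}}
\newcommand{\cofin}{\textbf{COFINITE}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{Hardness of Factorization of multidimensional\\
Subshifts of Finite Type by Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Jeandel and Vanier: in every dimension
$d\geq 2$, deciding whether one subshift of finite type (SFT) factors onto
another is $\Sigma^0_3$-complete. The reduction uses only the ordinary
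space-time diagrams of a Turing machine and the pigeonhole principle. It also
shows that the problem remains $\Sigma^0_3$-complete for one fixed source.

\noindent\emph{Keywords:} Subshift of finite type, factorization, conjugacy,
arithmetical hierarchy, pattern counting.
\end{abstract}

\section*{Introduction}

A subshift of finite type (SFT) consists of all the ways to label $\ZZ^d$ by
symbols of a finite alphabet while obeying finitely many local rules. SFTs are
compared by means of maps that are themselves local: $X$ factors onto $Y$ when
such a map sends $X$ onto $Y$, and the two are conjugate when the map can be
taken invertible. Throughout the paper, $d\geq 2$ is a fixed dimension.

Both relations are undecidable, because emptiness of SFTs is~\cite{Ber66}.
Jeandel and Vanier located them exactly in the arithmetical
hierarchy~\cite{JV12}, see also the published versions~\cite{JV13a,JV15}.
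Conjugacy lies on the first level.

\begin{theorem}[Jeandel--Vanier]\label{thm:conj}
For every SFT $X$, the set of SFTs conjugate to $X$ is $\Sigma^0_1$-complete.
\end{theorem}

This is a quick consequence of Berger's theorem. Their main result, and the
subject of this paper, is that factorization lies two levels higher.

\begin{theorem}[Jeandel--Vanier]\label{thm:fact}
The set of pairs of SFTs $(X,Y)$ such that $X$ factors onto $Y$ is
$\Sigma^0_3$-complete.
\end{theorem}

The difficult part is hardness, for which we keep the plan of~\cite{JV12}. An
SFT that simulates a machine $M$ is decorated in two ways, so that for each input
on which $M$ runs forever, a factor map has to carry a decoration over a distance
that grows with the input. An additional component of the source covers the limit
points. What has to be excluded is a factor map that disregards this design, for
example one that turns a degenerate point into a computation. In~\cite{JV12} this
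is done by geometry. The machine runs on the sparse growing grid
of~\cite{JV13b}, the points without a grid are handled by the classification
proved there, and a rigidity lemma shows that a grid can only be the image of a
nearby grid. Salo and T\"orm\"a~\cite{ST13} have a lighter alternative to the
sparse grid, based on counter machines, but we know of no proof of
theorem~\ref{thm:fact} that dispenses with such a structure.

Our proof needs no grid, no classification of the degenerate points and no
rigidity lemma. We replace the one-bit decoration of~\cite{JV12} by
\emph{half-columns of free symbols from a large alphabet}. A deterministic
computation has too few patterns to produce all the words on such a half-column.
Some words can therefore only be produced near free symbols of the source,
whatever the factor map does elsewhere. The source has just one free column, and
one column cannot be near two half-columns that are far apart.

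The pattern count is the classical one showing that one-dimensional cellular
automata have finite entropy, and we use it in the spirit of Milnor's directional
entropy~\cite{Mil88}. Adding free symbols to win such a count is also how
theorem~\ref{thm:conj} is proved in~\cite{JV12}, there on the whole space rather
than on lines. The free symbols make our SFTs uncountable, so we obtain nothing
about the countable SFTs for which the constructions of~\cite{JV13b,ST13} were
designed.

Carrasco-Vargas, Hellouin de Menibus and Pallen~\cite{CHP25} have studied
equality, conjugacy, inclusion and embedding when one of the two subshifts is
fixed. A few more lines give a result of this kind for factorization.

\begin{theorem}\label{thm:fixed}
There is an SFT $X$ such that the set of SFTs onto which $X$ factors is
$\Sigma^0_3$-complete.
\end{theorem}

Section~\ref{S:prelim} collects definitions and standard facts.
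Section~\ref{S:conj} recalls the proof of theorem~\ref{thm:conj} for
completeness and is not used afterwards. Theorems~\ref{thm:fact}
and~\ref{thm:fixed} are proved in section~\ref{S:fact}; the new argument is in
section~\ref{S:hard}.

\section{Preliminary definitions}\label{S:prelim}

\subsection{Subshifts of finite type}

Let $\Sigma$ be a finite alphabet. A \emph{configuration} is a map from $\ZZ^d$,
whose elements are the \emph{cells}, to $\Sigma$. A \emph{pattern} is a map from
a finite set of cells, its \emph{support}, to $\Sigma$. We write
$B_r=\{-r,\dots,r\}^d$ and measure distances in the sup norm.

An \emph{SFT} $X$ is specified by an alphabet $\Sigma_X$ and a finite list of
forbidden patterns. Its \emph{points} are the configurations in which no
translate of a forbidden pattern occurs; they form a compact shift-invariant
set. A pattern is \emph{admissible} if no forbidden pattern occurs in it, and
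\emph{extensible} if it occurs in a point. The \emph{disjoint union} $X\sqcup Y$
of two SFTs is an SFT: make the alphabets disjoint, keep both lists, and forbid
adjacent symbols from different alphabets.

\subsection{Factorization and Conjugacy}

A \emph{block map} of \emph{radius} $r$ is a map
$F:\Sigma_X^{\ZZ^d}\to\Sigma_Y^{\ZZ^d}$ that computes $F(x)_v$ from
$x_{|v+B_r}$ by the same finite table at every cell $v$. We say that $X$
\emph{factors onto} $Y$ if $F(X)=Y$ for some block map $F$. We say that $X$ and
$Y$ are \emph{conjugate} if there are block maps that restrict to mutually
inverse bijections between them.

It is enough to prove hardness for $d=2$. Indeed, a two-dimensional SFT $X$ lifts
to the $d$-dimensional SFT $\widehat X$ whose points are those of $X$, repeated
identically along the last $d-2$ directions. A block map from $X$ onto $Y$,
applied slice by slice, sends $\widehat X$ onto $\widehat Y$. Conversely, a
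window in a point of $\widehat X$ is determined by one slice, so a block map from
$\widehat X$ onto $\widehat Y$ induces one from $X$ onto $Y$.

\subsection{Arithmetical Hierarchy and computability}

A set is $\Sigma^0_n$ (resp.\ $\Pi^0_n$) if it is defined by a computable
predicate preceded by $n$ alternating blocks of quantifiers, the first being
existential (resp.\ universal). Hardness and completeness refer to many-one
reductions. The only outside result used for factorization is the following
textbook fact~\cite[section~4.3]{Soa16}: \emph{the set \cofin{} of Turing
machines that halt on all but finitely many inputs is $\Sigma^0_3$-complete.}

Our machines are deterministic, with one bi-infinite tape over an alphabet
$\Gamma$ containing $0$, $1$ and the blank $\square$, and a set of states $Q$.
The input is a word $w\in\{0,1\}^*$. The head starts in state $q_0$ on the blank
just left of $w$, and the machine halts by entering the state $q_h$. An
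instantaneous description is a bi-infinite word over
$C=\Gamma\sqcup(Q\times\Gamma)$. One step of the machine updates each letter from
itself and its two neighbors by a rule $\delta:C^3\to C$, which we define
arbitrarily on triples containing $q_h$ or several heads.

Both upper bounds come from the usual compactness argument.

\begin{lemma}\label{lem:local}
Given an SFT $X$, an integer $r$ and a set $P$ of patterns of support $B_r$, the
statement ``$x_{|B_r}\in P$ for all $x\in X$'' is $\Sigma^0_1$.
\end{lemma}
\begin{proof}
The statement holds if, for some $n\geq r$, every admissible pattern of support
$B_n$ restricts to an element of $P$. If there is no such $n$, choose a
counterexample for each $n$. A subsequence converges to a point $x\in X$ with
$x_{|B_r}\notin P$.
\end{proof}

\section{Conjugacy}\label{S:conj}

The argument in this section is essentially that of~\cite{JV12}.

\begin{proof}[Proof of theorem~\ref{thm:conj}]
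By shift invariance, block maps $F,G$ form a conjugacy between $X$ and $Y$ iff
for every $x\in X$ the configuration $F(x)$ has no forbidden pattern of $Y$ at the
origin and $G(F(x))_0=x_0$, and symmetrically for every $y\in Y$. These
conditions are $\Sigma^0_1$ by lemma~\ref{lem:local}, hence so is the existence of
$F$ and $G$.

For hardness we use Berger's theorem~\cite{Ber66,Rob71}: from a machine $M$ one
can compute a two-dimensional SFT $D_M$ that is empty iff $M$ halts on the empty
input. Lift $D_M$ to dimension $d$, let $s=|\Sigma_X|$ and put
$Y=X\sqcup\bigl(D_M\times\{0,\dots,s\}^{\ZZ^d}\bigr)$. If $M$ halts, then $Y$ is a
copy of $X$. Otherwise $Y$ has at least $(s+1)^{|B_n|}$ extensible patterns of
support $B_n$. The image of $X$ under a block map of radius $r$ has at most
$s^{|B_{n+r}|}$, which is smaller for large $n$, so $Y$ is not conjugate to $X$.
\end{proof}

\section{Factorization}\label{S:fact}

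Theorem~\ref{thm:fact} is the conjunction of theorems~\ref{thm:upper}
and~\ref{thm:hard} below.

\subsection{Factorization is in $\Sigma^0_3$}

\begin{theorem}\label{thm:upper}
The relation ``$X$ factors onto $Y$'' between SFTs is $\Sigma^0_3$.
\end{theorem}
\begin{proof}
Let $F$ be a block map. The sets $F(X)$ and $Y$ are closed, so they are equal iff
for every $n$ and every pattern $p$ of support $B_n$,
\[
\bigl(\forall x\in X,\ F(x)_{|B_n}\neq p\bigr)
\iff
\bigl(\forall y\in Y,\ y_{|B_n}\neq p\bigr).
\]
Both sides are $\Sigma^0_1$ by lemma~\ref{lem:local}. Thus $F(X)=Y$ is a $\Pi^0_2$
statement, and the existence of such an $F$ is $\Sigma^0_3$.
\end{proof}

\subsection{Factorization is $\Sigma^0_3$-hard}\label{S:hard}

Let $d=2$ and let $M$ be a machine. We draw its space-time diagrams with time
going upwards, as has been usual since Wang~\cite{Wan61}. The SFT $Z=Z_M$ has
three layers, and we call its alphabet $\Sigma$.
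\begin{itemize}
\item The \emph{input} layer has symbols $\lpad,\tL,0,1,\tR,\rpad$ and is constant
on each column. The allowed horizontal pairs are $\lpad\lpad$, $\lpad\tL$,
$\tR\rpad$, $\rpad\rpad$, and $ab$ for $a\in\{\tL,0,1\}$, $b\in\{0,1,\tR\}$.

\item The \emph{switch} layer has symbols \emph{off} and \emph{on} and is constant
on each row. The row above an on row is on.

\item The \emph{tape} layer $c$ has symbols in $C$, those containing $q_h$ being
forbidden. An off cell carries $(q_0,\square)$ if its input symbol is $\tL$, its
input symbol if that is $0$ or $1$, and $\square$ otherwise. An on cell $(i,j)$
satisfies
\[
c_{i,j}=\delta(c_{i-1,j-1},\,c_{i,j-1},\,c_{i+1,j-1}).
\]
\end{itemize}

Let $L,R\subseteq\Sigma$ be the sets of symbols with input $\tL$ and $\tR$
respectively. Let $\Loff$ consist of the off symbols of $L$, and $\Ron$ of the on
symbols of $R$. For $S\subseteq\Sigma$, an \emph{$S$-cell} is a cell whose symbol
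is in $S$.

Some points of $Z$ describe no run of $M$: a point that is on everywhere may have
many heads, for instance. We leave them alone, as the next lemma is all we need.

\begin{lemma}\label{lem:Z}
The SFT $Z$ has the following properties.
\begin{enumerate}
\item[(a)] In every point the $L$-cells, if there are any, form a single column.
The same holds for the $R$-cells.
\item[(b)] For each word $w$ on which $M$ does not halt, there is a point $z_w$
with input $\cdots\lpad\lpad\tL w\tR\rpad\rpad\cdots$, whose $\Loff$-cells are the
$(0,j)$ with $j\leq0$ and whose $\Ron$-cells are the $(|w|+1,j)$ with $j\geq1$.
Every point with both an $\Loff$-cell and an $\Ron$-cell is a shift of some $z_w$.
\item[(c)] A rectangle of width $\ell$ and height $h$ supports at most
$|\Sigma|^{\ell+2h}$ extensible patterns.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Only $\lpad$ can occur to the left of $\tL$, and only $\rpad$ to the right of
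$\tR$.

(b) A point with both kinds of cells has input
$\cdots\lpad\lpad\tL w\tR\rpad\rpad\cdots$ for some word $w$, and has a highest off
row. Shift it so that this row is row $0$ and $\tL$ is in column $0$. The tape
rules then say exactly that the rows $j\leq0$ hold the initial description of $M$
on $w$, that each row $j\geq1$ holds the description at time $j$, and that $q_h$
never appears. So such a point exists iff $M$ does not halt on $w$, and it is then
unique.

(c) The pattern is determined by its bottom row and its two side columns. These
give the input and switch layers, and the tape rules then give the remaining tape
symbols row by row.
\end{proof}

\begin{definition}[Decoration]
Let $k=|\Sigma|^2+1$. For $S\subseteq\Sigma$, let $Z[S]$ be the SFT obtained from
$Z$ by giving each $S$-cell an additional symbol in $\{1,\dots,k\}$, its
\emph{decoration}. Decorations are subject to no rule.
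\end{definition}

\begin{theorem}\label{thm:hard}
The relation ``$X$ factors onto $Y$'' between SFTs is $\Sigma^0_3$-hard.
\end{theorem}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.5]
\foreach \s in {0,8,16}{
  \begin{scope}[shift={(\s,0)}]
    \fill[black!12] (0,3) rectangle (6,6);
    \draw (0,3) -- (6,3);
    \draw[dashed] (1.8,0) -- (1.8,6) (4.2,0) -- (4.2,6);
    \node[above] at (1.8,6) {$\tL$};
    \node[above] at (3,6) {$w$};
    \node[above] at (4.2,6) {$\tR$};
    \node at (0.75,4.5) {\small on};
    \node at (0.75,1.5) {\small off};
  \end{scope}
}
\draw[line width=3pt] (1.8,0) -- (1.8,6);
\draw[line width=3pt] (12.2,0) -- (12.2,6);
\draw[line width=3pt] (17.8,0) -- (17.8,3) (20.2,3) -- (20.2,6);
\node[below] at (3,-0.2) {$Z[L]$};
\node[below] at (11,-0.2) {$Z[R]$};
\node[below] at (19,-0.2) {$Z[\Loff\cup\Ron]$};
\end{tikzpicture}
\caption{\label{fig:deco}The point $z_w$ with its decorated cells in bold, in the
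two components of $X_M$ and in $Y_M$. The machine runs in the gray half-plane.}
\end{figure}

\begin{proof}
From $M$ we compute the two SFTs shown in figure~\ref{fig:deco},
\[
X_M=Z[L]\sqcup Z[R]
\qquad\text{and}\qquad
Y_M=Z[\Loff\cup\Ron].
\]
By lemma~\ref{lem:Z}(a), the decorated cells of a point of $X_M$ all lie in one
column. We show that $M\in\cofin$ iff $X_M$ factors onto $Y_M$.

\begin{itemize}
\item[$\Rightarrow$] Choose $N\geq1$ such that $M$ halts on all words of length at
least $N$. Define $F$ on $X_M$ as follows. It keeps the underlying point of $Z$.
To each $\Loff$-cell and each $\Ron$-cell it gives the decoration found in the
same row within distance $N$, or $1$ if there is none. This is a block map, and
$F(X_M)\subseteq Y_M$ because decorations are unconstrained.

Let $y\in Y_M$. If $y$ has an $\Loff$-cell, then by lemma~\ref{lem:Z}(b) all its
decorated cells are within distance $N$ of the $L$-column; we choose this column
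and the component $Z[L]$. Otherwise its decorated cells, if any, lie in the
$R$-column; we choose that column, if it exists, and the component $Z[R]$. Each row
is entirely off or entirely on, so it contains at most one decorated cell of $y$.
Slide each decoration along its row to the chosen column, and fill the rest of
that column with $1$. The result is a point $x\in X_M$ with $F(x)=y$.

\item[$\Leftarrow$] Let $F$ be a block map of radius $r$ with $F(X_M)=Y_M$. On a
vertical segment $I$ of $m$ cells, $F(x)$ is determined by the pattern of $x$ on
the rectangle $I+B_r$, which has width $2r+1$ and height $m+2r$. If this pattern
has no decorated cell, it is an extensible pattern of one of two copies of $Z$. By
lemma~\ref{lem:Z}(c), the number of such patterns, up to translation, is at most
\[
2\,|\Sigma|^{(2r+1)+2(m+2r)}=2\,|\Sigma|^{6r+1}(k-1)^m .
\]
Fix $m$ so large that this is less than $k^m$. Then some word
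$u\in\{1,\dots,k\}^m$ is produced by none of these patterns. In other words:
\begin{quote}
\emph{whenever $x\in X_M$ and the decorations of $F(x)$ spell $u$ on a vertical
segment, $x$ has a decorated cell within distance $r$ of that segment.}
\end{quote}
Now let $w$ be a word on which $M$ does not halt. Decorate $z_w$ so that $u$
appears on both half-columns, and let $x\in X_M$ be a preimage of this point of
$Y_M$. The only decorated column of $x$ is within distance $r$ of column $0$, and
also of column $|w|+1$. Hence $|w|+1\leq 2r$, and there are only finitely many
such words $w$.\qedhere
\end{itemize}
\end{proof}

\subsection{Factorization from a fixed SFT}

To fix the source, we move the machine into the input.

\begin{proof}[Proof of theorem~\ref{thm:fixed}]
The upper bound is theorem~\ref{thm:upper}, and for hardness we may take $d=2$.
Let $(M_e)$ be a standard enumeration of the machines, let $U$ be a machine that
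halts on $1^e0w$ iff $M_e$ halts on $w$, and put $X=X_U$. Given $e$, call a cell
\emph{free} if it is an $\Ron$-cell, or an $\Loff$-cell followed by $1^e0$ on the
input layer. Let $Y_e\subseteq Y_U$ be defined by the additional rule that
decorated cells which are not free have decoration $1$. This is an SFT, computable
from $e$.

By lemma~\ref{lem:Z}, the points of $Z_U$ with free cells in two different columns
are exactly the shifts of the $z_{1^e0w}$ such that $M_e$ does not halt on $w$. In
these points both half-columns are entirely free.

Suppose that $M_e\in\cofin$. The distance between two columns with free cells is
then bounded by some $N$. Define $F$ as in theorem~\ref{thm:hard} on the free
cells, and let it write $1$ on the other decorated cells. This is a block map from
$X$ to $Y_e$, and sliding the decorations of the free cells to one column gives a
preimage of any point, as before. Conversely, suppose that $F(X)=Y_e$ with $F$ of
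radius $r$. The same count gives a word $u$, which may be written on both
half-columns of $z_{1^e0w}$ whenever $M_e$ does not halt on $w$. Hence
$|1^e0w|+1\leq2r$ for all such $w$, and $M_e\in\cofin$.
\end{proof}

\begin{thebibliography}{CHP25}

\bibitem[Ber66]{Ber66}
R.~Berger.
\newblock The undecidability of the domino problem.
\newblock \emph{Memoirs of the American Mathematical Society}, 66, 1966.

\bibitem[CHP25]{CHP25}
N.~Carrasco-Vargas, B.~Hellouin de Menibus and R.~Pallen.
\newblock Parametrized complexity of relations between multidimensional subshifts.
\newblock arXiv:2509.24343, 2025.

\bibitem[JV12]{JV12}
E.~Jeandel and P.~Vanier.
\newblock Hardness of conjugacy and factorization of multidimensional subshifts of
finite type.
\newblock arXiv:1204.4988, 2012.

\bibitem[JV13a]{JV13a}
E.~Jeandel and P.~Vanier.
\newblock Hardness of conjugacy, embedding and factorization of multidimensional
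subshifts of finite type.
\newblock In \emph{STACS 2013}, LIPIcs 20, pages 490--501, 2013.

\bibitem[JV13b]{JV13b}
E.~Jeandel and P.~Vanier.
\newblock Turing degrees of multidimensional SFTs.
\newblock \emph{Theoretical Computer Science}, 505, 2013. arXiv:1108.1012.

\bibitem[JV15]{JV15}
E.~Jeandel and P.~Vanier.
\newblock Hardness of conjugacy, embedding and factorization of multidimensional
subshifts.
\newblock \emph{Journal of Computer and System Sciences}, 81(8):1648--1664, 2015.

\bibitem[Mil88]{Mil88}
J.~Milnor.
\newblock On the entropy geometry of cellular automata.
\newblock \emph{Complex Systems}, 2(3):357--385, 1988.

\bibitem[Rob71]{Rob71}
R.~M. Robinson.
\newblock Undecidability and nonperiodicity for tilings of the plane.
\newblock \emph{Inventiones Mathematicae}, 12:177--209, 1971.

\bibitem[Soa16]{Soa16}
R.~I. Soare.
\newblock \emph{Turing Computability: Theory and Applications}.
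\newblock Springer, 2016.

\bibitem[ST13]{ST13}
V.~Salo and I.~T\"orm\"a.
\newblock Constructions with countable subshifts of finite type.
\newblock \emph{Fundamenta Informaticae}, 2013. arXiv:1310.0654.

\bibitem[Wan61]{Wan61}
H.~Wang.
\newblock Proving theorems by pattern recognition II.
\newblock \emph{Bell System Technical Journal}, 40(1):1--41, 1961.

\end{thebibliography}

\end{document}
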